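\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\diag}{\operatorname{diag}}

\title{\bfseries Polynomial Latent Recovery in Gaussian Hidden Markov Models with Many Overlapping States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
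\maketitle

\begin{abstract}
When the $K$ emission centers of a Gaussian hidden Markov model (HMM) lie in a bounded interval, all emission distributions overlap, and existing guarantees for recovering the centers and transitions require a sample size exponential in $K$. We show that, for randomly perturbed centers, the cost of recovery is governed instead by the branching number $D$, the largest number of states that can follow a given state. For every irreducible chain with bounded $D$ and nonzero transition probabilities bounded below, we recover all centers and transition rows in polynomial time from polynomially many observations, provided that each state is seen with inverse-polynomial frequency. Scalar observations along one trajectory suffice. The transition graph is unknown, and we impose no rank, conditioning, or short-cycle assumption. For general $D$, the logarithm of the worst-case sample complexity lies between $cD\log K$ and $C\min\{D^{11}\log K,\,D\log^8K\}$. Recovery is therefore polynomial exactly when $D$ is bounded, and the logarithm of its cost equals $D$ up to polylogarithmic factors in $K$. When in-degrees are also bounded, we obtain a global inverse inequality, linear in the Hellinger error, whose constant is polynomial in $K$. Further lower bounds show that polynomial separation cannot replace the random perturbation, and that this inequality requires trajectories of length $\Omega(\log K)$.
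\end{abstract}

\section{Introduction}

A fitted hidden Markov model (HMM) is often read as a description of a mechanism: its states are conformations, channel configurations, or sequence contexts, and its transition matrix says how they follow one another. Such a reading requires recovery of the latent parameters, which is a stronger demand than a good fit to the observations. \citet{pham2026} recently quantified the difference for Gaussian HMMs with $K$ states and known covariance. For exactly specified models, they prove inverse inequalities of the form
\begin{equation}\label{eq:source}
\text{transition error}\;\le\; C_K\,\Delta_{\mathrm{sep}}^{-(2s_{\max}-1)}\,h(p_{\theta,T},p_{\theta^\star,T}).
\end{equation}
Here $h$ is the Hellinger distance between length-$T$ observation densities, $\Delta_{\mathrm{sep}}$ is the minimum distance between emission centers, and $s_{\max}$ is the size of the largest cluster of centers. They also show that the exponent is sharp.

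Now suppose that there are many states and that their centers lie in a fixed interval. Then $\Delta_{\mathrm{sep}}=O(1/K)$ and $s_{\max}$ is of order $K$, so the factor in \eqref{eq:source} is $\exp\{\Omega(K\log K)\}$. The examples attaining this exponent, however, have independent hidden states, so that every state can follow every other. Large mechanistic models are usually far from this situation, since each state has only a few possible successors. This raises the question studied here: \emph{can temporal dependence remove the exponential cost of overlapping emissions, and which feature of the chain decides whether it does?} We show that it can, and that the deciding feature is the number of successors.

\subsection{Latent Recovery with Many States}

\paragraph{Spectral methods.}
Polynomial-time learning is classical when the transition and emission matrices have full rank and are well conditioned \citep{mossel2006,hsu2012,anandkumar2012}. The emission condition fails for many Gaussian densities with centers in a bounded interval, whose Gram matrix is exponentially ill conditioned. \citet{kontorovich2013} treat parametric emissions by first fitting the marginal mixture. As they point out, this step is exponential in the number of states, so their reduction does not give polynomial learnability. The minimax theory of \citet{abraham2023} does account for dependence as emissions approach one another, but concerns two states.

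\paragraph{Overcomplete models.}
\citet{huang2016} identify generic finite-alphabet HMMs from exact probabilities of windows of logarithmic length. The finite-sample results closest to ours are the following two. \citet{sharan2017} learn discrete HMMs whose transition matrices are sparse and well conditioned in both time directions and put little mass on short cycles. Their emission distributions are random and concentrated on small subsets of the alphabet. They also prove a superpolynomial lower bound for graphs whose degree is a power of $K$. \citet{bhaskara2019} allow short cycles and smoothed emissions, but need observations of dimension $K^{\Omega(1)}$. Neither result covers scalar Gaussian emissions or singular transition matrices.

\paragraph{Random labels on a graph.}
We use a worst-case graph with random state labels, as in the automaton-learning model of \citet{freund1997}, where the moves of the walk are observed. Scenery reconstruction has unobserved moves on a known graph \citep{matzinger2003}. In our setting the graph is unknown, the moves are hidden, and the noise is as large as the whole range of the labels. From \citet{sharan2017} we take the idea of a union bound showing that two walks which never meet carry different random labels.

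\subsection{Connections to Finite-Mixture Theory}

For independent observations, the exponential dependence on $K$ is unavoidable \citep{moitra2010,heinrich2018,wu2020}. It persists for random centers in low dimension \citep{anderson2014}, and superpolynomial lower bounds for random centers hold even in logarithmic dimension \citep{regev2017}. A window of $L$ observations from a sparse HMM is a Gaussian mixture in dimension $L$ with at most $KD^{L-1}$ components. Results for separated mixtures do not apply to it, because two paths may differ in one coordinate, and by an inverse-polynomial amount. We exploit instead the way in which paths branch. Our estimator uses the Hermite moment estimates familiar from \citet{wu2020}. It reweights them by a squared polynomial found through an eigenvalue problem, a device used in polynomial optimization by \citet{lasserre2011}.

\subsection{Our Contributions}

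\begin{enumerate}
\item \textbf{Polynomial-time recovery for sparse chains.} We recover all centers and transition rows to accuracy $\varepsilon$ with time and sample size polynomial in $K$ and $1/\varepsilon$ (Theorem~\ref{thm:main}). The result holds for every irreducible transition graph of bounded out-degree, once one coordinate of the centers is perturbed on a fixed scale. Self-loops, periodicity, singular transition matrices, and unbounded in-degrees are allowed. To our knowledge, this is the first polynomial guarantee for Gaussian HMMs with a growing number of overlapping states in fixed dimension.

\item \textbf{The dependence on branching.} For general out-degree $D$, the same algorithm has cost $\exp\{D\operatorname{polylog}K\}$, while every estimator needs $K^{\Omega(D)}$ observations on some graph (Theorem~\ref{thm:lower} and Corollary~\ref{cor:complexity}). These bounds determine the logarithm of the sample complexity up to polylogarithmic factors, from sparse chains to dense ones.

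\item \textbf{Inverse bounds with polynomial constants.} When in-degrees are bounded as well, the exponential factor in \eqref{eq:source} can be replaced by a polynomial in $K$, uniformly over all fitted $K$-state models (Theorem~\ref{thm:inverse}). The maximum likelihood estimator (MLE) then has error $\operatorname{poly}(K)\,n^{-1/2}$ up to logarithmic factors.
\end{enumerate}

\paragraph{Paper Organization.} Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:upper} presents the isolating polynomials on which the upper bounds rest, followed by the algorithm and the inverse inequality. Section~\ref{sec:lower} gives the lower bounds. Sections~\ref{sec:practice} and~\ref{sec:conclusion} discuss implications and remaining gaps. The appendices contain the proofs.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Gaussian Hidden Markov Models}

Let $K\ge2$ and $R\ge1$. A parameter $\theta=(\pi,A,\mu_1,\dots,\mu_K)\in\Theta_K(R)$ consists of an initial distribution, a transition matrix on $[K]=\{1,\dots,K\}$, and centers $\mu_i\in\mathbb R^d$ with $\|\mu_i\|_2\le R$. The hidden chain $(Z_t)$ has parameters $(\pi,A)$. Given the chain, the observations $X_t\sim N_d(\mu_{Z_t},I_d)$ are independent. A known common covariance reduces to this case by a linear transformation. We write $p_{\theta,T}$ for the density of $X_{1:T}$ and $h^2(p,q)=\frac12\int(\sqrt p-\sqrt q)^2$.

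Decompose $\mu_i/R=(u_i,v_i)$ with $u_i\in[-1,1]$ and $v_i\in\mathbb R^{d-1}$. We call $u_i$ the \emph{label} of state $i$ and put $U_t=u_{Z_t}$. For a state sequence $z$, let $u_z=(u_{z_1},u_{z_2},\dots)$. For a polynomial $f$, the symbols $\|f\|_1$ and $\|f\|_2$ denote norms of its coefficient vector in the monomial basis. Throughout, $C$ denotes an absolute constant that may change between occurrences.

\subsection{Transition Graphs and Smoothed Centers}

\begin{definition}[Bounded branching]\label{def:graph}
Let $2\le D\le K$. Let $G$ be a directed graph on $[K]$, with loops allowed, in which every out-neighborhood $\Out(i)$ has at most $D$ elements. Let $H$ be a strongly connected spanning subgraph of $G$. For $0<a\le1$, the class $\mathcal A(G,H,a)$ consists of the transition matrices that vanish outside the edges of $G$ and are at least $a$ on the edges of $H$.
\end{definition}

Every irreducible chain whose nonzero transition probabilities are at least $a$ is covered, with $G=H$. Transitions outside $H$ may be arbitrarily small.

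\begin{definition}[Smoothed centers]\label{def:smooth}
The centers are $B$-smoothed, for $B\ge1$, if the labels $u_1,\dots,u_K$ are independent and have densities bounded by $B$.
\end{definition}

This is smoothed analysis in the sense of \citet{spielman2004}. For example, arbitrary first coordinates may be perturbed independently and uniformly over intervals of length $R/B$ inside $[-R,R]$. The graphs are fixed before the labels are drawn. The initial distribution, the transition probabilities, and the coordinates $v_i$ may be chosen afterwards.

\subsection{Latent Recovery Loss}

We measure the largest error over all states, after one common relabeling $\sigma$:
\[
\mathcal D(\theta,\theta^\star)=\min_\sigma\max_{i}\max\Big\{\|\mu_{\sigma(i)}-\mu_i^\star\|_2,\ \sum_j|A_{\sigma(i)\sigma(j)}-A^\star_{ij}|\Big\}.
\]
The loss $\mathcal D^+$ additionally includes $\sum_j|\pi_{\sigma(j)}-\pi_j^\star|$ in the maximum. Given an accuracy $\varepsilon\in(0,1/2]$ and a frequency level $p_0\in(0,1/K]$, define
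\begin{equation}\label{eq:scale}
\chi=\log\frac{KRB}{a\varepsilon p_0},\qquad
\Gamma=\log\frac{384BD^2}{a},\qquad
\cc=B\min\big\{D^{10}\Gamma^3\chi,\ D\chi^8\big\}.
\end{equation}
Note that $1\le\Gamma\le C\chi$. All our upper bounds have size $e^{C\cc}$. For fixed $D,a,B$, this is polynomial in $KR/(\varepsilon p_0)$.

\section{Recovery under Bounded Branching}\label{sec:upper}

\subsection{Isolating Polynomials}

A polynomial in one observation needs degree $K-1$ to vanish at all labels but one, and estimating its expectation costs $\exp\{\Omega(K\log K)\}$ samples. We spread this task over a window, using a low degree at each time.

\begin{definition}[Isolating family]\label{def:iso}
An isolating family with parameters $(L,q,\Lambda,\eta)$ consists of the following polynomials.
\begin{enumerate}
\item[(I1)] For each $i$, a polynomial $P_i(x_1,\dots,x_L)$ of degree at most $q$ in each variable, bounded by $e^{qL}$ on $[-1,1]^L$. It satisfies $P_i(u_w)=1$ for some $H$-walk $w=(w_1,\dots,w_L)$ ending at $i$, and $|P_i(u_z)|\le\eta$ for every $G$-walk $z=(z_1,\dots,z_L)$ with $z_L\ne i$.
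\item[(I2)] For all $i,j$, a univariate polynomial $g_{ij}$ of degree at most $q$, bounded by $\Lambda$ on $[-1,1]$. It satisfies $g_{ij}(u_j)=1$ and $|g_{ij}(u_l)|\le\eta$ for $l\in\Out(i)\setminus\{j\}$.
\end{enumerate}
\end{definition}

\begin{proposition}[Existence of isolating families]\label{prop:iso}
For $B$-smoothed centers, there is an event $\mathcal G$ for the labels, with $\Pp(\mathcal G)\ge1-1/K$, on which the following holds. The labels are separated by at least $\Delta=1/(8BK^3)$. For all $a,\varepsilon,p_0$, there is an isolating family whose parameters are explicit functions of $(K,D,a,B,R,\varepsilon,p_0)$, with $q\ge2$ and $\Lambda\ge1$. With $s=\varepsilon\Delta^2/(256KRq^3\Lambda^2)$, they satisfy
\begin{equation}\label{eq:iso}
16\eta^2\le s^2p_0a^L,\qquad qL\log q+L\log\frac1a+\log\frac1{sp_0}\le C\cc .
\end{equation}
If the first term attains the minimum in \eqref{eq:scale}, then $L\le CD\chi$ and $q\le CBD^9\Gamma^2$. Otherwise $L\le C\chi^2$.
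\end{proposition}

The proof is in Appendix~\ref{app:iso}. We fix a reference walk ending at $i$ and distinguish two kinds of competing walks. A walk that meets the reference and later leaves it must pass through one of fewer than $D$ alternative successors, and a Lagrange factor removes it exactly. A walk that never meets the reference carries noticeably different labels, and a sharply peaked polynomial suppresses it. For bounded $D$, the degree at each time is then independent of $K$. A second construction, based on percolation, gives the nearly linear dependence on $D$.

\subsection{Polynomial-Time Recovery}

The data consist of $n$ windows of length $L+1$. They are either the initial segments of $n$ independent trajectories or the $n$ sliding windows of a single trajectory of length $n+L$. Let $\widehat\pi$ be the unobserved empirical distribution of the hidden states at which the windows start.

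Let $\mathrm{He}_k$ be the monic Hermite polynomials for the standard Gaussian law, and put $Q=4q+1$. For $\alpha\in\{0,\dots,Q\}^{L+1}$, define
\begin{equation}\label{eq:hermite}
Y_\alpha=\prod_{t}R^{-\alpha_t}\mathrm{He}_{\alpha_t}(X_{t,1}).
\end{equation}
Let $\widehat\E[x^\alpha]$ be the average of $Y_\alpha$ over the windows. Let $\widehat\E^\perp[x^\alpha]$ be the average of $Y_\alpha X_L^\perp/R$, where $X_L^\perp$ lists the last $d-1$ coordinates of $X_L$. Extend both maps linearly. Finally, let $\mathcal P$ be the space of polynomials in $x_1,\dots,x_L$ of degree at most $q$ in each variable, and put $\kappa=s^2p_0a^Le^{-4qL}/4$.

\paragraph{The estimator.}
\begin{enumerate}
\item For each $y$ in a grid of $[-1,1]$ with mesh at most $s$, accept $y$ if some $p\in\mathcal P$ satisfies
\begin{equation}\label{eq:test}
\widehat\E\big[p^2\{s^2-(x_L-y)^2\}\big]>\kappa\|p\|_2^2 .
\end{equation}
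This asks whether a symmetric matrix has an eigenvalue above $\kappa$.
\item Group accepted points that are within distance $2s$. From each group keep one point $\widehat u_i$ and a polynomial $p_i$ that certifies it. Set $\widehat\mu_i=R\big(\widehat u_i,\ \widehat\E^\perp[p_i^2]/\widehat\E[p_i^2]\big)$.
\item With $\mathsf T_k$ denoting the Chebyshev polynomials, let $\widehat A_{i\cdot}$ be a probability vector $b$ minimizing
\begin{equation}\label{eq:lp}
\max_{0\le k\le2q}\bigg|\sum_jb_j\mathsf T_k(\widehat u_j)-\frac{\widehat\E[p_i^2\,\mathsf T_k(x_{L+1})]}{\widehat\E[p_i^2]}\bigg| .
\end{equation}
This is a linear program.
\end{enumerate}

The estimator is given $(K,D,a,B,R,\varepsilon,p_0)$ and nothing else. In particular, it knows neither the graphs nor the isolating polynomials.

\begin{theorem}[Recovery of all centers and transition rows]\label{thm:main}
Suppose that the true labels belong to the event $\mathcal G$ of Proposition~\ref{prop:iso}, and that $A^\star\in\mathcal A(G,H,a)$. Let $\delta\in(0,1)$ and $n\ge\delta^{-1}d\,e^{C\cc}$. Under either sampling scheme and for every initial distribution,
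\[
\Pp_{\theta^\star}\Big\{\min_i\widehat\pi_i\ge p_0\ \text{ and }\ \mathcal D(\widehat\theta,\theta^\star)>\varepsilon\Big\}\le\delta ,
\]
where an output with the wrong number of states counts as an error. The running time is at most $nd\,e^{C\cc}$.

In particular, for fixed $D,a,B,R$, the estimator uses windows of length $O(\log(K/(\varepsilon p_0)))$, and its sample size and running time are polynomial in $K,d,1/\varepsilon,1/p_0,1/\delta$.
\end{theorem}

The proof is in Appendix~\ref{app:main}. The isolating polynomials show that every label is detected. Nonnegativity of $p^2$ shows that nothing else is detected, and that any polynomial passing the test selects a single state. Because this argument inverts no matrix, no rank condition arises.

For independent trajectories with $\min_i\pi_i^\star\ge2p_0$, Chebyshev's inequality gives $\Pp(\min_i\widehat\pi_i<p_0)\le2K/(np_0)\le\delta$. For a single trajectory, the theorem needs only that each state has been visited a fraction $p_0$ of the time. No stationarity or mixing bound is otherwise used.

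\begin{remark}[A bounded alphabet]
Gaussian noise is used only to estimate powers of the labels without bias. Suppose instead that state $i$ emits the sum of $m\ge Q$ independent signs with mean $u_i$. The average product of $k$ of these signs is a function of their sum, is bounded by one, and has mean $u_i^k$. With the construction of Appendix~\ref{app:first}, $Q$ depends only on $D,a,B$. The polynomial guarantee therefore also holds for these binomial HMMs, whose alphabet size does not depend on $K$.
\end{remark}

\subsection{Inverse Bounds and MLE Rates}

If in-degrees are bounded as well, each state can be isolated from its future as well as from its past. This gives a linear inverse inequality that also controls the initial distribution.

\begin{theorem}[Global inverse bound]\label{thm:inverse}
Suppose that $G$ also has in-degrees at most $D$ and that the true centers are $B$-smoothed. With probability at least $1-2/K$ over the labels, the following holds for every $A^\star\in\mathcal A(G,H,a)$ and every positive $\pi^\star$. Define $\cc$ and $L$ using $\varepsilon=1/2$ and $p_0=\min_i\pi_i^\star$. Then, for all $T\ge2L$ and all $\theta\in\Theta_K(R)$,
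\[
\mathcal D^+(\theta,\theta^\star)\le e^{C\cc}\,h(p_{\theta,T},p_{\theta^\star,T}).
\]
For fixed $D,a,B,R$, the constant is $p_0^{-O(1)}$ and $L=O(\log(1/p_0))$.
\end{theorem}

The proof is in Appendix~\ref{app:inverse}. The fitted model may be dense and may have repeated centers or unvisited states. When $p_0\ge K^{-O(1)}$, the constant is polynomial in $K$.

To obtain a statistical rate, we use Lemma~B.2 of \citet{pham2026}. It states that a measurable global MLE $\widehat\theta_n$ over $\Theta_K(R)$, computed from $n$ independent trajectories, satisfies
\[
\Pp\{h(p_{\widehat\theta_n,T},p_{\theta^\star,T})>x\}\le\exp\Big[m_K\log\frac{CT(K+1)(R+1)(d+1)}{x^4}-\frac34nx^2\Big]
\]
for $0<x\le1$, where $m_K=K+K^2+Kd$. Taking $x^2=Cm_K\log(nTKRd)/n$ gives the following.

\begin{corollary}[MLE recovery rate]
On the event of Theorem~\ref{thm:inverse}, for $T\ge2L$ and $n\ge2$, with probability at least $1-1/n$,
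\[
\mathcal D^+(\widehat\theta_n,\theta^\star)\le e^{C\cc}\sqrt{d\log(nTd)/n}.
\]
\end{corollary}

\section{Lower Bounds}\label{sec:lower}

We now show that the roles of branching, smoothing, and trajectory length are intrinsic to the problem. All three examples have $d=1$.

\begin{theorem}[Indistinguishable models]\label{thm:lower}\leavevmode
\begin{enumerate}
\item[(a)] Let $120R^4\le D<K$. There is a strongly connected graph $G$ of out-degree at most $D$ with the following property. For every choice of centers in $[-R,R]$, there are $A^+,A^-\in\mathcal A(G,G,1/(3D))$ that differ by at least $1/(3K)$ in some entry and whose stationary probabilities are at least $1/(2K^2)$. For every $T$, the two stationary HMMs satisfy
\[
\TV(p^+_T,p^-_T)\le T\,K^{-D/48}.
\]
\item[(b)] Let $D=2$, $K\ge31$, and $\rho\le1/4$. The statement in (a) holds for all centers in $[-\rho,\rho]$, with the bound $T(4\rho)^{(\log_2K)/9}$.
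\item[(c)] Let $K^{1/T}\ge120R^4$. For every transition matrix and all centers in $[-R,R]$, there are initial distributions $\pi^\pm$ with entries at least $1/(2K)$ such that
\[
\|\pi^+-\pi^-\|_1\ge1/K,\qquad \TV(p_T^+,p_T^-)\le K^{-K^{1/T}/16}.
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. In (b), take equally spaced centers in $[-1/K,1/K]$. They are polynomially separated and the chain has out-degree two, yet recovery requires $K^{\Omega(\log K)}$ observations. Thus separation cannot replace smoothing in Theorem~\ref{thm:main}, and the exponent there must grow with $B$. Since $h^2\le\TV$, part (c) shows that an inequality as in Theorem~\ref{thm:inverse} with a polynomial constant needs $T=\Omega(\log K)$.

To combine (a) with Theorem~\ref{thm:main}, fix $R$ and $B$, and set $d=1$, $a=1/(3D)$, and $\varepsilon=\Delta/3$. Let $N^\star(K,D)$ be the least value of $nT$ for which some estimator based on $n$ independent stationary trajectories of length $T$ has the following property. For all graphs as in Definition~\ref{def:graph} and all $B$-smoothed laws, with probability at least $1-1/K$ over the centers, it achieves $\mathcal D\le\varepsilon$ with probability at least $3/4$ for each $A^\star\in\mathcal A(G,H,a)$ whose stationary probabilities are at least $1/(2K^2)$.

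\begin{corollary}[Sample complexity]\label{cor:complexity}
For $120R^4\le D<K$,
\[
\frac{D\log K}{48}-\log2\ \le\ \log N^\star(K,D)\ \le\ C_{R,B}\min\big\{D^{11}\log K,\ D\log^8K\big\}.
\]
The upper bound holds for all $2\le D\le K$, and it also bounds the logarithm of the running time.
\end{corollary}

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
Branching number & Lower bound & Upper bound (samples and time)\\
\midrule
$D$ bounded & $K^{\Omega(D)}$ & $K^{O(1)}$\\
$D=\log^\gamma K$, $\gamma>0$ & $\exp\{\Omega(\log^{\gamma+1}K)\}$ & $\exp\{O(\log^{\gamma+8}K)\}$\\
$D=K^\gamma$, $0<\gamma<1$ & $\exp\{\Omega(K^\gamma\log K)\}$ & $\exp\{O(K^\gamma\log^8K)\}$\\
\bottomrule
\end{tabular}
\caption{\textbf{Cost of latent recovery for smoothed scalar centers.} The entries follow from Corollary~\ref{cor:complexity}. A guarantee based on \eqref{eq:source} requires $\exp\{\Omega(K\log K)\}$ samples in every row.}
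\end{table}

\section{Practical Implications}\label{sec:practice}

\begin{enumerate}
\item \textbf{Overlap alone does not preclude interpretation.} A histogram of the observations may show no trace of the individual states even though all of them can be recovered. Emission geometry should therefore be assessed together with the sparsity of the transitions.
\item \textbf{Temporal information should be used from the start.} The marginal mixture is the object that is exponentially hard to resolve. A procedure that estimates the centers from it before looking at transitions gives up the gain established here.
\item \textbf{Trajectory length matters.} By Theorem~\ref{thm:lower}(c), polynomially many short trajectories cannot in general replace trajectories of logarithmic length when the whole parameter is of interest.
\end{enumerate}

Our exponents are large and have not been optimized. The estimator establishes polynomial complexity, and we make no claim about its numerical performance.

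\section{Conclusion}\label{sec:conclusion}

For Gaussian HMMs with smoothed centers, the exponential cost of latent recovery is a cost in the number of successors of a state. Bounded branching gives polynomial-time recovery from scalar observations, and for general branching the logarithm of the sample complexity is determined up to polylogarithmic factors. Three questions remain open. We do not know whether the sample complexity is $K^{\Theta(D)}$, which would close the gap in Corollary~\ref{cor:complexity}. We do not know whether the dependence of the exponent on $B$ can be made logarithmic. Finally, our arguments assume a known covariance and exact sparsity, so they do not cover sparse chains with a dense background of constant total mass.

\appendix

\section{Gaussian moment extraction}\label{app:moments}

Define $Y_\alpha$ by \eqref{eq:hermite} for $\alpha\in\{0,\dots,Q\}^t$ and any length $t$. For $\xi\sim N(0,1)$, the identity $\mathrm{He}_k(m+\xi)=\sum_j\binom kjm^{k-j}\mathrm{He}_j(\xi)$ gives
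\[
\E\,\mathrm{He}_k(m+\xi)=m^k,\qquad
\E\,\mathrm{He}_k(m+\xi)^2=\sum_j\binom kj^2j!\,m^{2(k-j)}\le(m^2+k)^k .
\]
Since $R\ge1$, it follows that
\begin{equation}\label{eq:moments}
\E[Y_\alpha\mid Z]=\prod_jU_j^{\alpha_j},\qquad \E[Y_\alpha^2\mid Z]\le(Q+1)^{Qt}.
\end{equation}
Given $Z$, the vector $X_L^\perp/R$ is independent of $Y_\alpha$ and has mean $v_{Z_L}$. Its squared norm has expectation at most $d$, and its component along any unit vector has second moment at most $2$.

\begin{lemma}[Empirical moments]\label{lem:empirical}
Let $\E_{\widehat\pi}$ denote expectation for the true HMM restarted from the distribution $\widehat\pi$, and let $\tau>0$. Outside an event of probability at most
\[
(L+1)(d+1)(Q+1)^{(Q+1)(L+1)}/(n\tau^2),
\]
every polynomial $f(x_1,\dots,x_{L+1})$ of degree at most $Q$ in each variable satisfies
\[
|\widehat\E f-\E_{\widehat\pi}f(U)|\le\tau\|f\|_1,\qquad
\|\widehat\E^\perp f-\E_{\widehat\pi}[f(U)v_{Z_L}]\|_2\le\tau\|f\|_1 .
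\]
\end{lemma}

\begin{proof}
Fix a monomial. From its statistic in each window, subtract the conditional mean given the first hidden state of that window. These conditional means average to the corresponding $\E_{\widehat\pi}$-moment. For independent trajectories, the centered terms are independent. For sliding windows, split the starting times into residue classes modulo $L+1$. Within each class the windows are disjoint, so the centered terms are martingale differences by the Markov property. In both cases, \eqref{eq:moments} bounds the second moment of their average by $(L+1)(Q+1)^{Q(L+1)}/n$, with an additional factor $d$ for the vector statistic. Apply Chebyshev's inequality and a union bound over the $(Q+1)^{L+1}$ monomials.
\end{proof}

\begin{lemma}[Moments and Hellinger distance]\label{lem:hellinger}
Let $f$ be a polynomial in $t$ variables, with $L\le t\le T$, of degree at most $Q$ in each. Let $\phi=1$, or let $\phi=\langle e,v_{Z_L}\rangle$ for a unit vector $e$. For $\theta,\theta'\in\Theta_K(R)$,
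\[
|\E_\theta[f(U)\phi]-\E_{\theta'}[f(U)\phi]|\le4(Q+1)^{Qt/2}\|f\|_1\,h(p_{\theta,T},p_{\theta',T}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:moments}, there is a statistic $Y$ that is unbiased for $\E[f(U)\phi]$ under both parameters and has second moment at most $V=2(Q+1)^{Qt}\|f\|_1^2$. Write $p-p'=(\sqrt p-\sqrt{p'})(\sqrt p+\sqrt{p'})$ for the two densities. The Cauchy--Schwarz inequality gives $|\int Y(p-p')|\le\sqrt2\,h\sqrt{4V}$.
\end{proof}

We also need a coefficient bound. By Bernstein's growth inequality, a polynomial of degree at most $q$ that is bounded by one on $[-1,1]$ is bounded by $(1+\sqrt2)^q$ on the complex unit circle. Applying this in each variable and then using Parseval's identity, we find that the polynomials in (I1) satisfy
\begin{equation}\label{eq:coef}
\|P_i\|_2\le(1+\sqrt2)^{qL}e^{qL}\le e^{2qL}.
\end{equation}

\section{Isolating polynomials}\label{app:iso}

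This appendix proves Proposition~\ref{prop:iso}. The probability that two labels are closer than $\Delta$ is at most $\binom K2\,2B\Delta\le1/(8K)$. Each of the two constructions below excludes two further events, each of probability at most $1/(8K)$. None of these events depends on $a,\varepsilon,p_0$. We let $\mathcal G$ be the complement of their union, and we use the construction corresponding to the smaller term in \eqref{eq:scale}.

\subsection{Two auxiliary lemmas}

The first lemma is an elementary instance of the fast decreasing polynomials studied by \citet{ivanov1990}.

\begin{lemma}[A peaked polynomial]\label{lem:peak}
For $\lambda\ge1$ there is a polynomial $F_\lambda$ of degree at most $12\lambda(\log_2\lambda+4)$ such that $F_\lambda(0)=1$ and $|F_\lambda(y)|\le\min\{1,e^{1-\lambda|y|}\}$ for $|y|\le2$.
\end{lemma}

\begin{proof}
For odd $m$, the relation $S_m(2\sin\varphi)=\sin(m\varphi)/(m\sin\varphi)$ defines a polynomial of degree $m-1$. It satisfies $S_m(0)=1$ and $|S_m(y)|\le\min\{1,2/(m|y|)\}$ on $[-2,2]$. Put $J=\lceil\log_2\lambda\rceil$ and
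\[
F_\lambda=\prod_{k=0}^JS_{m_k}^{\,n_k},\qquad m_k=6\cdot2^k+1,\qquad n_k=\lceil2^{1-k}\lambda\rceil .
\]
If $2^{-k}<|y|\le2^{1-k}$ with $0\le k\le J$, then $|S_{m_k}(y)|\le1/3$, so $|F_\lambda(y)|\le e^{-n_k}\le e^{-\lambda|y|}$. If $|y|\le2^{-J}$, then $e^{1-\lambda|y|}\ge1$. The degree is at most $\sum_k(12\lambda+6\cdot2^k)\le12\lambda(J+3)$.
\end{proof}

\begin{lemma}[Label differences along forests]\label{lem:forest}
Let $w_1,\dots,w_m$ be distinct states, and let $z_t\ne w_t$ for each $t$. The $m$ edges $\{w_t,z_t\}$ can be divided into two forests. For any forest $\mathcal F$ with $f$ edges and any $b>0$,
\[
\Pp\Big\{\sum_{\{j,l\}\in\mathcal F}|u_j-u_l|\le b\Big\}\le\frac{(2Bb)^f}{f!},\qquad
\E\prod_{\{j,l\}\in\mathcal F}\Big(\frac2{|u_j-u_l|}\Big)^{1/2}\le(6B)^f .
\]
\end{lemma}

\begin{proof}
Orient each edge from $w_t$ to $z_t$. Out-degrees are at most one, so the cycles of the underlying multigraph, including double edges, are vertex-disjoint. Remove one edge from each cycle. The remaining edges form a forest, and the removed edges form a matching.

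Next, root each tree of $\mathcal F$ and condition on the labels of the roots. The map from the other labels to the child-minus-parent differences has determinant one. These differences therefore have joint density at most $B^f$, and the $\ell_1$ ball of radius $b$ has volume $(2b)^f/f!$. For the last bound, integrate out one leaf at a time, using $\int_{-1}^1(2/|x-u|)^{1/2}du\le4\sqrt2<6$ for $|x|\le1$.
\end{proof}

\subsection{Degree independent of the number of states}\label{app:first}

\noindent\emph{Step 1: Reference paths.}
Let $r\ge1$ be the least integer with $K\le1+D+\dots+D^r$. Then $K\le2D^r$ and $r\le2\log_2K$. For each $i$ we choose a self-avoiding $H$-path $\alpha_i$ with exactly $r$ edges. We also choose a self-avoiding $H$-path $\beta_i$ with at most $r$ edges, leading from the end of $\alpha_i$ to $i$.

If some state has $H$-distance at least $r$ to $i$, let $\alpha_i$ be the last $r$ edges of a shortest path from that state, and let $\beta_i$ be trivial. Otherwise, note that fewer than $K$ states can be reached from state $1$ in fewer than $r$ steps. Hence some shortest path from state $1$ has $r$ edges. Take it as $\alpha_i$, and let $\beta_i$ be a shortest path from its end to $i$. We call the concatenation $\alpha_i\beta_i$ the \emph{block} of $i$.

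\medskip\noindent\emph{Step 2: Walks that avoid a reference path have different labels.}
Put $\zeta=2^{-16}/(BD^8)$. We require that, for each $\alpha_i=(w_0,\dots,w_r)$ and each $G$-walk $(z_1,\dots,z_r)$ with $z_t\ne w_t$ for all $t$,
\begin{equation}\label{eq:avoid}
\sum_{t=1}^r|u_{z_t}-u_{w_t}|\ge\zeta r .
\end{equation}
For fixed $i$ and $z$, Lemma~\ref{lem:forest} supplies a forest with $f\ge r/2$ of these edges. The failure probability is thus at most
\[
(2eB\zeta r/f)^f\le(4eB\zeta)^{r/2}\le(64D^4)^{-r}.
\]
There are at most $K^2D^r$ pairs $(i,z)$, and $8K^3D^r\le64D^{4r}\le(64D^4)^r$. Hence \eqref{eq:avoid} fails with probability at most $1/(8K)$.

\medskip\noindent\emph{Step 3: Products of Lagrange denominators.}
For a path $\gamma=(w_0,\dots,w_k)$ among the $\alpha_i$ and $\beta_i$, put
\[
\Pi(\gamma)=\prod_{t=1}^k\ \prod_{l\in\Out(w_{t-1})\setminus\{w_t\}}\frac2{|u_{w_t}-u_l|}.
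\]
Enumerate each out-neighborhood, and group the factors by the position of $l$ in the enumeration. Each of the $D$ groups has at most one factor for each $t$, and the $w_t$ are distinct. By Lemma~\ref{lem:forest}, the factors split into $2D$ forests with at most $r$ edges each. H\"older's inequality gives $\E\,\Pi(\gamma)^{1/(4D)}\le(6B)^r$. We require that all $2K$ paths satisfy
\begin{equation}\label{eq:lagrange}
\Pi(\gamma)\le(384BD^2)^{4Dr}\le e^{4Dr\Gamma}.
\end{equation}
By Markov's inequality, this fails with probability at most $2K(64D^2)^{-r}\le1/(8K)$.

\medskip\noindent\emph{Step 4: The polynomials.}
Let $L=2rm$ for an integer $m\ge1$ to be chosen. Take the block of $i$, precede it by the block of its first state, and continue backwards in this way. Keep the last $L$ edges, which form an $H$-walk $(w_0,\dots,w_L)$ with $w_L=i$. Each block has between $r$ and $2r$ edges. The walk therefore contains at least $m$ complete blocks and meets at most $2m$ blocks. With $\lambda=18D\Gamma/\zeta$, define
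\[
P_i(x)=\prod_{t=1}^L\bigg\{F_\lambda(x_t-u_{w_t})\prod_{l\in\Out(w_{t-1})\setminus\{w_t\}}\frac{x_t-u_l}{u_{w_t}-u_l}\bigg\}.
\]
It equals one at $(u_{w_1},\dots,u_{w_L})$. Its degree in each variable is at most
\[
q:=\lceil D+12\lambda(\log_2\lambda+4)\rceil\le CBD^9\Gamma^2 .
\]
Every factor of $\Pi(\gamma)$ is at least one. Hence \eqref{eq:lagrange} bounds the product of all the Lagrange factors on $[-1,1]^L$ by $e^{16Dr\Gamma m}=e^{8D\Gamma L}\le e^{qL}$.

Let $z$ be a $G$-walk with $z_L\ne i$ and $P_i(u_z)\ne0$. If $z_t=w_t$ for some $t<L$, then $z_{t+1}\in\Out(w_t)$, and the Lagrange factor at time $t+1$ forces $z_{t+1}=w_{t+1}$. Induction would give $z_L=i$. Thus $z_t\ne w_t$ for every $t$, and \eqref{eq:avoid} applies in each complete block. By Lemma~\ref{lem:peak},
\[
|P_i(u_z)|\le e^{8D\Gamma L}\,e^{m(r-\lambda\zeta r)}=e^{(1/2-D\Gamma)L}\le e^{-\Gamma L}=:\eta .
\]
This proves (I1). For (I2), take $g_{ij}(x)=\prod_{l\in\Out(i)\setminus\{j\}}(x-u_l)/(u_j-u_l)$ and $\Lambda=(2/\Delta)^D$.

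\medskip\noindent\emph{Step 5: The window length.}
The number $s$ does not depend on $m$, and $\log(1/s)\le CD\chi$. Choose the least $m$ with $e^{-\Gamma L}\le s^2p_0/16$, so that $L\le CD\chi$. Since $e^{-\Gamma}\le a$, we have $16\eta^2\le s^2p_0a^L$. Finally, $\log q\le C\Gamma$ and $\log(1/a)\le\Gamma$, so the sum in \eqref{eq:iso} is at most $CBD^{10}\Gamma^3\chi$.

\subsection{Degree nearly linear in the branching number}\label{app:second}

In this subsection, put $k=\lceil3\log(2K)\rceil$, $r=2k$, $L=r^2$, and $\zeta=1/(30BDr)$.

\medskip\noindent\emph{Step 1: Reference walks.}
For each $i$, build an $H$-walk $w$ ending at $i$ backwards. At each stage, prepend a shortest path from an unvisited state that is nearest to the current first state. The other states of this path are distinct and already visited, so its length is at most the number of visited states. Stop when the set $W_i$ of visited states has $\min\{K,r\}$ elements. The walk then has at most $L$ states. We index its times so that it ends at time $L$.

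\medskip\noindent\emph{Step 2: Percolation.}
Call a state \emph{$i$-open} if it lies outside $W_i$ and its label is within $\zeta$ of a label of $W_i$. Given the labels of $W_i$, the other states are $i$-open independently, each with probability at most $2B\zeta r=1/(15D)$. Let $\mathcal R_i(j)$ consist of $j$ and all states reachable from $j$ by a $G$-walk whose later states are $i$-open.

We require that $|\mathcal R_i(j)|\le k$ for all $i,j$. If this fails, there is an out-tree rooted at $j$ with $k$ further vertices, all of them $i$-open. Such a tree is determined by listing, in breadth-first order, which of the at most $D$ outgoing edges of each vertex it uses. There are thus at most $\binom{(k+1)D}k\le(2eD)^k$ such trees. The failure probability is at most $K^2(2e/15)^k\le K^2e^{-k}\le1/(8K)$.

When $K>r$, we also require that for no $i$ can the labels of $W_i$ be covered by $k$ intervals of length $2\zeta$. If they could, then in any fixed ordering at least $k$ of the $2k$ labels would lie within $2\zeta$ of an earlier one. The failure probability is at most $K4^k(4B\zeta r)^k\le K(4/15)^k\le1/(8K)$.

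\medskip\noindent\emph{Step 3: Close walks have few endpoints.}
Call a $G$-walk $z$ \emph{close} to $w$ if $|u_{z_t}-u_{w_t}|\le\zeta$ at all times of $w$. Each state of a close walk either belongs to $W_i$ or is $i$-open. Suppose that such a walk avoids $W_i$, so that $K>r$. Then it stays in $\mathcal R_i(j)$, where $j$ is its first state. It visits at most $k$ states, and the $\zeta$-neighborhoods of their labels cover the labels of $W_i$. This has been excluded.

Every close walk therefore visits $W_i$, and it ends in $\mathcal R_i(j)$, where $j$ is the last state of $W_i$ that it visits. The set $E_i$ of endpoints of close walks has at most $rk\le r^2$ elements. Similarly, since $j\in W_j$, the set
\[
J_{ij}=\{l\in\Out(i)\setminus\{j\}:|u_l-u_j|\le\zeta\}
\]
is contained in $W_j\cup\mathcal R_j(i)$, and so has at most $r+k\le r^2$ elements.

\medskip\noindent\emph{Step 4: The polynomials.}
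Put $\Lambda=(2/\Delta)^{r^2}$ and $q=\lceil C_1BD\chi^5\rceil$, with an absolute constant $C_1\ge e$ chosen below. These determine $s$. Define $\eta$ by $16\eta^2=s^2p_0a^L$, let $\lambda=\{1+\log(\Lambda/\eta)\}/\zeta$, and set
\[
P_i(x)=\prod_tF_\lambda(x_t-u_{w_t})\prod_{l\in E_i\setminus\{i\}}\frac{x_L-u_l}{u_i-u_l},\qquad
g_{ij}(x)=F_\lambda(x-u_j)\prod_{l\in J_{ij}}\frac{x-u_l}{u_j-u_l}.
\]
The first product runs over the times of $w$. To obtain the walk of length $L$ required in (I1), extend $w$ backwards arbitrarily in $H$.

Both polynomials are bounded by $\Lambda$ and equal one at their targets. The polynomial $P_i$ vanishes on close walks that do not end at $i$. On walks that are not close, it is at most $\Lambda e^{1-\lambda\zeta}=\eta$ in absolute value. In the same way, $|g_{ij}(u_l)|\le\eta$ for $l\in\Out(i)\setminus\{j\}$.

It remains to check the degrees. We have $r\le C\chi$ and $\log\Lambda\le C\chi^3$. It follows that $\log(1/\eta)\le C(\chi^3+\log C_1)$ and $\lambda\le CBD\chi^4\log C_1$. The degree in each variable is at most
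\[
r^2+12\lambda(\log_2\lambda+4)\le CBD\chi^5(\log C_1)^2 .
\]
For a sufficiently large $C_1$, this is at most $q$, and also $\Lambda\le e^{qL}$. Since $L\le C\chi^2$ and $\log q\le C\chi$, the sum in \eqref{eq:iso} is at most $CBD\chi^8$. This completes the proof of Proposition~\ref{prop:iso}.\qed

\section{Proofs of the recovery bounds}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

We omit the stars on the true parameters. Put $M=(q+1)^L$ and $\tau=s\kappa/(10\cdot9^qM)$. By \eqref{eq:iso}, the conclusion of Lemma~\ref{lem:empirical} fails with probability at most $de^{C\cc}/n\le\delta$. Assume that it holds and that $\min_i\widehat\pi_i\ge p_0$. The rest of the argument is deterministic, and we write $\E=\E_{\widehat\pi}$.

For $p\in\mathcal P$ with $\|p\|_2=1$, we have $\|p^2\|_1\le M$. Also $\|s^2-(x_L-y)^2\|_1\le5$. The left side of \eqref{eq:test} is therefore within $5\tau M\le\kappa/2$ of
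\[
\mathcal Q_y(p)=\E\big[p(U_{1:L})^2\{s^2-(U_L-y)^2\}\big].
\]

\medskip\noindent\emph{Step 1: Every label is detected.}
Let $y$ be a grid point within $s/2$ of $u_i$. Walks ending at $i$ contribute nonnegatively to $\mathcal Q_y(P_i)$, and the reference walk has probability at least $p_0a^L$. All other walks together contribute at least $-4\eta^2$. Thus
\[
\mathcal Q_y(P_i)\ge\tfrac34s^2p_0a^L-4\eta^2\ge\tfrac12s^2p_0a^L .
\]
By \eqref{eq:coef}, $\mathcal Q_y(P_i/\|P_i\|_2)\ge2\kappa$, so $y$ is accepted.

\medskip\noindent\emph{Step 2: Every accepted polynomial selects one state.}
Suppose that $p$ certifies $y$, and normalize it so that $\|p\|_2=1$. Then $\mathcal Q_y(p)>\kappa/2$, and in particular $\E p^2>\kappa/2$. The probability vector
\[
\nu(j)=\E[p^2\mathbf 1\{Z_L=j\}]/\E p^2
\]
satisfies $\sum_j\nu(j)(u_j-y)^2<s^2$. Hence $|u_i-y|<s$ for some $i$. Since $s\le\Delta^2/16$, all other labels are at distance at least $\Delta/2$ from $y$, and
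\begin{equation}\label{eq:tilt}
1-\nu(i)\le4s^2/\Delta^2\le s/4 .
\end{equation}
As $\Delta>4s$, two accepted points belong to the same label exactly when they are within distance $2s$. There are therefore exactly $K$ groups. After relabeling, $|\widehat u_i-u_i|<s$ for every $i$.

\medskip\noindent\emph{Step 3: Ratios of moments.}
For $k\le2q$, we have $|\mathsf T_k|\le1$ on $[-1,1]$ and $\|\mathsf T_k\|_1\le9^q$. In each ratio used by the estimator, the numerator and denominator are thus within $s\kappa/10$ of their $\E$-values. The ratio of those values has norm at most one, and its denominator exceeds $\kappa/2$. Each estimated ratio consequently has error at most $(s\kappa/5)/(2\kappa/5)=s/2$. By the Markov property,
\[
\frac{\E[p_i^2v_{Z_L}]}{\E p_i^2}=\sum_j\nu(j)v_j,\qquad
\frac{\E[p_i^2\mathsf T_k(U_{L+1})]}{\E p_i^2}=\sum_j\nu(j)\sum_lA_{jl}\mathsf T_k(u_l).
\]
By \eqref{eq:tilt}, these quantities are within $s/2$ of $v_i$ and $\sum_lA_{il}\mathsf T_k(u_l)$, respectively. In particular, $\|\widehat\mu_i-\mu_i\|_2\le2Rs\le\varepsilon$.

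\medskip\noindent\emph{Step 4: Transition rows.}
Since $|\mathsf T_k'|\le4q^2$ on $[-1,1]$, the true row has objective value at most $s+4q^2s\le5q^2s$ in \eqref{eq:lp}. So does the minimizer $b$. Replacing $\widehat u_l$ by $u_l$ gives
\[
\Big|\sum_l(b_l-A_{il})\mathsf T_k(u_l)\Big|\le10q^2s+8q^2s=18q^2s,\qquad k\le2q .
\]
The polynomial $g_{ij}^2$ has at most $2q+1\le3q$ Chebyshev coefficients, each of size at most $2\Lambda^2$. Using $b\ge0$, property (I2), and $\eta^2\le s$, we obtain
\[
b_j\le\sum_lb_l\,g_{ij}(u_l)^2\le\sum_lA_{il}\,g_{ij}(u_l)^2+108q^3\Lambda^2s\le A_{ij}+109q^3\Lambda^2s .
\]
Both rows sum to one, so $\|b-A_{i\cdot}\|_1=2\sum_j(b_j-A_{ij})_+\le218Kq^3\Lambda^2s\le\varepsilon$.

\medskip\noindent\emph{Step 5: Running time.}
Forming the empirical moments takes $nd\,e^{C\cc}$ arithmetic operations. There are $O(1/s)$ grid points. For each of them, symmetric Gaussian elimination on an $M\times M$ matrix decides \eqref{eq:test} and produces a certificate when one exists. Each linear program has $K+1$ variables and $O(K+q)$ constraints. To work with rational numbers, apply Lemma~\ref{lem:empirical} with $\tau/2$ and round the empirical moments with a further error of at most $\tau/2$. All the remaining computations then have size and bit length $e^{C\cc}$, apart from the factor $d$ for the centers.\qed

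\subsection{Proof of Theorem~\ref{thm:inverse}}\label{app:inverse}

Apply Proposition~\ref{prop:iso} to $(G,H)$ and to the reversed graphs. With probability at least $1-2/K$, we obtain the polynomials $P_i$ and also polynomials $\widetilde P_i$ with the same parameters. The latter equal one on some $H$-walk starting at $i$, and have absolute value at most $\eta$ on $G$-walks starting elsewhere. All of them are built from the true labels and are held fixed as $\theta$ varies.

Write $h=h(p_{\theta,T},p_{\theta^\star,T})$, and write $x\lesssim y$ for $x\le e^{C\cc}y$. Since $K\lesssim1$, the choice among the usual matrix norms is immaterial. Since $\mathcal D^+\le2R\lesssim1$, we may assume that $h\le e^{-C'\cc}$ for any fixed absolute constant $C'$.

\medskip\noindent\emph{Step 1: Past and future matrices.}
For $\theta\in\Theta_K(R)$, define the $K\times K$ matrices
\[
\Phi_{ij}=\E_\theta[P_i(U_{1:L})^2\mathbf 1\{Z_L=j\}],\qquad
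\Psi_{ji}=\E_\theta[\widetilde P_i(U_{1:L})^2\mid Z_1=j],
\]
where the second expectation refers to the chain started at $j$. Their entries are at most $e^{2qL}$. Under $\theta^\star$, each row of $\Phi^\star$ has diagonal entry at least $p_0a^L$ and off-diagonal sum at most $\eta^2$. Each row of $\Psi^\star$ has diagonal entry at least $a^L$ and off-diagonal sum at most $K\eta^2\le a^L/16$. By \eqref{eq:iso} and diagonal dominance, $\|(\Phi^\star)^{-1}\|+\|(\Psi^\star)^{-1}\|\lesssim1$.

\medskip\noindent\emph{Step 2: An approximate similarity.}
Let $N$ stand for $I$, $A$, $\diag(u_j)$, or $\diag(\langle e,v_j\rangle)$ with $e$ a unit vector. By the Markov property, each entry of $\Phi N\Psi$ is an expectation covered by Lemma~\ref{lem:hellinger}. For example,
\[
(\Phi\Psi)_{il}=\E_\theta[P_i(U_{1:L})^2\widetilde P_l(U_{L:2L-1})^2],\qquad
(\Phi A\Psi)_{il}=\E_\theta[P_i(U_{1:L})^2\widetilde P_l(U_{L+1:2L})^2].
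\]
The same is true for $\pi\Psi$ and $\Phi\mathbf 1$. By \eqref{eq:coef} and \eqref{eq:iso}, all these matrices differ from their true counterparts by $\lesssim h$, uniformly in $e$.

For small $h$, it follows that $\Phi\Psi$ is invertible with inverse of norm $\lesssim1$. As $\Phi$ and $\Psi$ are square, both are invertible, and
\[
\Phi N\Phi^{-1}=(\Phi N\Psi)(\Phi\Psi)^{-1},\qquad \pi\Phi^{-1}=(\pi\Psi)(\Phi\Psi)^{-1}.
\]
These two expressions also differ from their true counterparts by $\lesssim h$. With $S=(\Phi^\star)^{-1}\Phi$, we conclude that
\begin{equation}\label{eq:similar}
\|SN-N^\star S\|+\|S\mathbf 1-\mathbf 1\|+\|\pi-\pi^\star S\|\lesssim h .
\end{equation}

\medskip\noindent\emph{Step 3: The similarity is nearly a permutation.}
Taking $N=\diag(u_j)$ in \eqref{eq:similar} gives $|S_{ij}|\,|u_j-u_i^\star|\lesssim h$. Each row of $S$ sums to at least $1/2$, so row $i$ has an entry $S_{i\sigma(i)}\ge1/(2K)$. Thus $|u_{\sigma(i)}-u_i^\star|\lesssim h$, and this distance is below $\Delta/4$ for small $h$. The true labels are $\Delta$-separated, so $\sigma$ is a permutation. Relabel the fitted states to make it the identity.

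For $j\ne i$, we now have $|u_j-u_i^\star|\ge\Delta/2$, and hence $|S_{ij}|\lesssim h$. The row sums then give $\|S-I\|\lesssim h$. Substituting into \eqref{eq:similar} yields $\|N-N^\star\|+\|\pi-\pi^\star\|\lesssim h$ for every choice of $N$. Taking the supremum over $e$ and using $R\lesssim1$ completes the proof.\qed

\section{Proofs of the lower bounds}\label{app:lower}

We combine a dimension count with the standard moment-matching bound for Gaussian mixtures \citep[see][]{wu2020}. Related counting arguments appear in \citet{regev2017} and \citet{sharan2017}.

\begin{lemma}[Hidden changes of weights]\label{lem:weights}
Let $\nu_1,\dots,\nu_J$ be probability measures on $[-\rho,\rho]^m$. Let $k\ge m\rho^2$ be a positive integer with $\binom{k+m}m<J$. There is $b\in\mathbb R^J$ with $\|b\|_\infty=1$ and $\sum_jb_j=0$ such that the mixtures of the $\nu_j$ with weights $(1\pm b_j/2)/J$, convolved with $N_m(0,I_m)$, have $L^1$ distance at most $(em\rho^2/k)^{k/2}$.

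If $\rho=R$ and $y:=J^{1/m}\ge120R^4$, then $k$ can be chosen so that the distance is at most $J^{-y/16}$.
\end{lemma}

\begin{proof}
Polynomials of total degree at most $k$ form a space of dimension less than $J$. We can therefore choose $b$ with $\|b\|_\infty=1$ such that $\sigma=J^{-1}\sum_jb_j\nu_j$ annihilates all of them. This signed measure is the difference of the two mixtures, and its total variation norm is at most one. With $\varphi$ the standard Gaussian density,
\[
\Big(\int|\sigma*\varphi|\Big)^2\le\int\frac{(\sigma*\varphi)^2}\varphi
=\iint e^{\langle x,x'\rangle}d\sigma(x)\,d\sigma(x')
\le\sum_{l>k}\frac{(m\rho^2)^l}{l!}\le\Big(\frac{em\rho^2}k\Big)^k .
\]
For the last assertion, take $k=mj$ with $j=\lceil y/4\rceil$. Then $\binom{k+m}m\le\{e(j+1)\}^m<y^m=J$ and $eR^2/j\le y^{-1/2}$. The distance is at most $y^{-mj/4}\le J^{-y/16}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
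\emph{The graph.} Take a complete $D$-ary tree of depth $m$ with at most $K$ vertices, directed away from its root. Arrange the remaining states in a directed path ending at the root. Join every leaf to the first state of this path, or to the root if no states remain. Every cycle through the root has the same length, which is at most $K$, and is determined by its leaf.

For each of the $J=D^m$ leaves, let $\nu_j$ be the point mass at the vector of the $m$ centers on the path to that leaf, with the root excluded. Lemma~\ref{lem:weights} gives two distributions on the leaves. Let $A^\pm$ move from a vertex of the tree to a child with probability proportional to the total weight of the leaves below that child. All nonzero transition probabilities are at least $1/(3D)$. Each state is visited in a cycle with probability at least $1/(2J)$, so all stationary probabilities are at least $1/(2K^2)$.

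At a leaf with $|b_j|=1$, the two weights have ratio $3$ or $1/3$. One of the $m$ transitions leading to this leaf therefore has absolute log-ratio at least $1/m$. The two transition probabilities differ by at least $1/(3Dm)\ge1/(3K)$.

A stationary sequence of $T$ observations is a function of a uniform phase and at most $T$ independent cycles. Within a cycle, the observations other than the $m$ considered above are independent of the leaf. Hence $\TV(p_T^+,p_T^-)$ is at most $T$ times the distance in Lemma~\ref{lem:weights}.

\emph{Part (a).} Choose $m\ge1$ as large as possible. Then $K<2D^{m+1}\le J^3$ and $J^{1/m}=D$. The distance is at most $J^{-D/16}\le K^{-D/48}$.

\emph{Part (b).} Let $m\ge4$ be the largest multiple of four for which the binary tree fits. Then $\log_2K\le m+5\le9m/4$. With $k=m/4$, we have $\binom{k+m}m\le(5e)^k<2^m$ and $k\ge m\rho^2$. The distance is at most $(4e\rho^2)^{m/8}\le(4\rho)^{m/4}\le(4\rho)^{(\log_2K)/9}$.

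\emph{Part (c).} Apply Lemma~\ref{lem:weights} with $J=K$ and $m=T$, where $\nu_j$ is the law of $(\mu_{Z_1},\dots,\mu_{Z_T})$ given $Z_1=j$. Take $\pi^\pm_j=(1\pm b_j/2)/K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complexity}]
For the upper bound, apply Theorem~\ref{thm:main} and the paragraph on independent trajectories that follows it, with $p_0=1/(4K^2)$ and $\delta=1/8$. Here $\chi\le C_{R,B}\log K$ and $\Gamma^3\le C_BD$.

For the lower bound, take the graph of Theorem~\ref{thm:lower}(a) with $H=G$. Since $1/K+1/(8K)<1$, there are centers with $\Delta$-separated labels for which the estimator has the required guarantee. An estimate with $\mathcal D\le\Delta/3$ can be matched to these centers in only one way. Because $2\Delta/3<1/(3K)$, it then determines whether the transition matrix is $A^+$ or $A^-$. The resulting test has error probability at most $1/4$ under each model. The two sample distributions thus have total variation distance at least $1/2$, which gives $nTK^{-D/48}\ge1/2$.
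\end{proof}

\begin{thebibliography}{99}

\bibitem[Abraham et~al.(2023)]{abraham2023}
K.~Abraham, E.~Gassiat, and Z.~Naulet. Fundamental limits for learning hidden Markov model parameters. \emph{IEEE Transactions on Information Theory}, 69, 2023.

\bibitem[Anandkumar et~al.(2012)]{anandkumar2012}
A.~Anandkumar, D.~Hsu, and S.~M. Kakade. A method of moments for mixture models and hidden Markov models. In \emph{COLT}, 2012.

\bibitem[Anderson et~al.(2014)]{anderson2014}
J.~Anderson, M.~Belkin, N.~Goyal, L.~Rademacher, and J.~Voss. The more, the merrier: the blessing of dimensionality for learning large Gaussian mixtures. In \emph{COLT}, 2014.

\bibitem[Bhaskara et~al.(2019)]{bhaskara2019}
A.~Bhaskara, A.~Chen, A.~Perreault, and A.~Vijayaraghavan. Smoothed analysis in unsupervised learning via decoupling. In \emph{FOCS}, 2019. arXiv:1811.12361.

\bibitem[Freund et~al.(1997)]{freund1997}
Y.~Freund, M.~Kearns, D.~Ron, R.~Rubinfeld, R.~E. Schapire, and L.~Sellie. Efficient learning of typical finite automata from random walks. \emph{Information and Computation}, 138, 1997.

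\bibitem[Heinrich and Kahn(2018)]{heinrich2018}
P.~Heinrich and J.~Kahn. Strong identifiability and optimal minimax rates for finite mixture estimation. \emph{Annals of Statistics}, 46, 2018.

\bibitem[Hsu et~al.(2012)]{hsu2012}
D.~Hsu, S.~M. Kakade, and T.~Zhang. A spectral algorithm for learning hidden Markov models. \emph{Journal of Computer and System Sciences}, 78, 2012.

\bibitem[Huang et~al.(2016)]{huang2016}
Q.~Huang, R.~Ge, S.~M. Kakade, and M.~Dahleh. Minimal realization problems for hidden Markov models. \emph{IEEE Transactions on Signal Processing}, 64, 2016.

\bibitem[Ivanov and Totik(1990)]{ivanov1990}
K.~G. Ivanov and V.~Totik. Fast decreasing polynomials. \emph{Constructive Approximation}, 6, 1990.

\bibitem[Kontorovich et~al.(2013)]{kontorovich2013}
A.~Kontorovich, B.~Nadler, and R.~Weiss. On learning parametric-output HMMs. In \emph{ICML}, 2013. arXiv:1302.6009.

\bibitem[Lasserre(2011)]{lasserre2011}
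J.~B. Lasserre. A new look at nonnegativity on closed sets and polynomial optimization. \emph{SIAM Journal on Optimization}, 21, 2011.

\bibitem[Matzinger and Rolles(2003)]{matzinger2003}
H.~Matzinger and S.~W.~W. Rolles. Reconstructing a piece of scenery with polynomially many observations. \emph{Stochastic Processes and their Applications}, 107, 2003.

\bibitem[Moitra and Valiant(2010)]{moitra2010}
A.~Moitra and G.~Valiant. Settling the polynomial learnability of mixtures of Gaussians. In \emph{FOCS}, 2010.

\bibitem[Mossel and Roch(2006)]{mossel2006}
E.~Mossel and S.~Roch. Learning nonsingular phylogenies and hidden Markov models. \emph{Annals of Applied Probability}, 16, 2006.

\bibitem[Pham et~al.(2026)]{pham2026}
T.~Pham, D.~Le, A.~Rinaldo, and N.~Ho. The statistical geometry of latent recovery in hidden Markov models. arXiv:2611.00680, 2026.

\bibitem[Regev and Vijayaraghavan(2017)]{regev2017}
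O.~Regev and A.~Vijayaraghavan. On learning mixtures of well-separated Gaussians. In \emph{FOCS}, 2017. arXiv:1710.11592.

\bibitem[Sharan et~al.(2017)]{sharan2017}
V.~Sharan, S.~M. Kakade, P.~Liang, and G.~Valiant. Learning overcomplete HMMs. In \emph{NIPS}, 2017. arXiv:1711.02309.

\bibitem[Spielman and Teng(2004)]{spielman2004}
D.~A. Spielman and S.-H. Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. \emph{Journal of the ACM}, 51, 2004.

\bibitem[Wu and Yang(2020)]{wu2020}
Y.~Wu and P.~Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Annals of Statistics}, 48, 2020.

\end{thebibliography}

\end{document}
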